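\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cs}{\mathrm C^\ast}
\newcommand{\csr}{\mathrm C^\ast_r}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\down}{\mathbin{\downarrow}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
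\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short proof of discretisation in K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable inverse semigroup act on a countable locally finite weak semilattice. Li and Miller showed that the groupoid of the dual action, if Hausdorff, has the same topological K-theory as a discrete groupoid. We give a short proof of their theorem in its full generality, without spectral sequences or chain complexes. The tensor powers of one exact triangle reduce the problem to proper groupoids, and for these the discretisation map is triangular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many $\cs$-algebras attached to semigroups, graphs and self-similar groups are built from inverse semigroups. Their K-theory can often be computed by \emph{discretisation}, which replaces the character space of a semilattice by the discrete set of its non-zero elements. The aim of this paper is a short proof of the general form of this principle.

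The first results of this kind are due to Cuntz, Echterhoff and Li \cite{CEL1,CEL2}, and were extended by Norling \cite{Nor} and Li \cite{Li}. In all of them the dynamics is governed by a group, to which one applies the going-down principle. A general inverse semigroup comes with no such group. Miller \cite{Mil1,Mil2,Mil3} therefore described discretisation as an \'etale correspondence $\Omega$ between two groupoids, and treated the case of torsion-free isotropy. Li and Miller then proved the following \cite[Theorems A and 4.12]{LM}.

\begin{introtheorem}[Li--Miller, see Theorem~\ref{t:main}]\label{t:intro}
Let a countable inverse semigroup $S$ act on a countable locally finite weak semilattice $L$, with $S\ltimes\widehat L$ Hausdorff. Then
\[
\Ktop_*(\Omega)\colon \Ktop_*(S\ltimes L^\times)\to\Ktop_*(S\ltimes\widehat L)
\]
is an isomorphism. When both groupoids satisfy the Baum--Connes conjecture, $\Omega$ therefore induces an isomorphism $\K_*(\csr(S\ltimes L^\times))\cong\K_*(\csr(S\ltimes\widehat L))$.
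\end{introtheorem}

If $L$ is the idempotent semilattice $E$ of $S$, then $S\ltimes\widehat E$ is the universal groupoid of $S$. The last isomorphism then expresses its K-theory through the maximal subgroups $S_e$:
\[
\K_*(\csr(S\ltimes\widehat E))\cong\bigoplus_{[e]\in S\backslash E^\times}\K_*(\csr(S_e)).
\]
Analogues for algebraic invariants, including results for a class of proper groupoids, have since been obtained by Corti\~nas and Li \cite{CL}.

The proof in \cite[\S~5 and Appendix~A]{LM} rests on the comparison theorem for ABC spectral sequences from \cite{Mil3}. It forms the bar resolutions of two induction--restriction adjunctions, computes the counits, builds a chain map and checks it against the face maps. It then identifies each component of the chain map, up to Morita equivalence, with the discretisation of a newly constructed weak semilattice. None of these steps occurs here. Our argument has two parts.

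First, let $\Fin(\cG)$ be the space of non-empty finite subsets of the range fibres of a groupoid $\cG$. Summation over the fibres of $\Fin(\cG)\to\cG^0$ fits into an exact triangle
\[
C_0(\Fin(\cG))\to C_0(\cG^0)\to N\to\Sigma C_0(\Fin(\cG)),
\]
and $\varinjlim_n\Ktop_*(\cG;N^{\otimes n})=0$. Passing to germs gives a morphism between the triangles of $S\ltimes L^\times$ and $S\ltimes\widehat L$. Every further compatibility we need is obtained by taking tensor products with this one morphism. A diagram chase then reduces Theorem~\ref{t:intro} to its analogue for the actions on the fibre powers of $\Fin$. Secondly, these actions are proper, so the analogue can be checked by hand. Injectivity follows by restricting to a maximal orbit, and surjectivity by writing down generators.

We import only formal properties of equivariant KK-theory and the results needed to define $\Ktop_*(\Omega)$. They are stated in \S~\ref{s:disc}. Several of our ideas come from elsewhere. The general plan of reducing to proper groupoids is shared with \cite{LM}. The sequence $(N^{\otimes n})_n$ plays the role of Meyer's phantom tower \cite{Mey}, and its form as a sequence of tensor powers is familiar from equivariant stable homotopy theory (see \cite{MNN}). The points of $\Fin(\cG)$ are the simplices of the Rips complexes used for instance in \cite{Bon}. Lemma~\ref{l:finite} is the surjectivity half of the finite group argument of \cite{CEL2}, which is also the last step in \cite{LM}. The use of a maximal orbit is modelled on the proof of discretisation in homology \cite[Example~3.10]{Mil2}.

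Section~\ref{s:lattice} collects elementary facts about weak semilattices and their groupoids. Section~\ref{s:disc} defines the discretisation map and states the theorem, and Section~\ref{s:proof} contains the proof.

\section{Weak semilattices and their groupoids}\label{s:lattice}

Groupoids are second countable, Hausdorff and ample, with range and source maps $r$ and $s$. We write $\cG^x=r^{-1}(x)$, and $\cG X=r(s^{-1}(X))$ for the saturation of $X\subseteq\cG^0$.

\subsection{Characters}

A \emph{weak semilattice} is a poset $L$ with least element $0$ in which any $k,l$ have a finite set $k\down l$ of maximal common lower bounds, and every common lower bound lies below one of these. It is \emph{locally finite} if the closure of each finite subset under $\down$ is finite. Semilattices are examples. We fix a countable locally finite weak semilattice $L$ and put $L^\times=L\setminus\{0\}$.

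We identify a character with its support. Thus a \emph{character} is a non-empty subset $\chi\subseteq L^\times$ which is upward closed and downward directed. The characters form a locally compact subspace $\widehat L\subseteq\{0,1\}^L$, in which the sets
\[
U_l\coloneqq\{\chi\in\widehat L\mid l\in\chi\}
\]
are compact and open. We regard $L^\times$ as a subset of $\widehat L$ by identifying $k$ with $\{l\mid l\geq k\}$, but we always give $L^\times$ the discrete topology.

\begin{lemma}\label{l:least}
Let a finite group $\Gamma$ act by order automorphisms on a down-set $I\subseteq L$. Every finite subset of $I$ lies in a finite, $\Gamma$-invariant, $\down$-closed set $F\subseteq I$. If a character $\chi$ meets such a set $F$, then $F\cap\chi$ has a least element.
\end{lemma}

\begin{proof}
Take for $F$ the $\down$-closure of the union of the translates of the given set. If $k,l\in F\cap\chi$, then $\chi$ meets $k\down l\subseteq F$. So the finite set $F\cap\chi$ is downward directed.
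\end{proof}

\subsection{The two transformation groupoids}

Let a countable inverse semigroup $S$ act on $L$ by order isomorphisms between down-sets, with domains covering $L$. An element $t\in S$ acts on the characters $\chi$ which meet $\dom(t)$, sending $\chi$ to the upward closure of $t.(\chi\cap\dom(t))$. Put
\[
G\coloneqq S\ltimes L^\times,\qquad H\coloneqq S\ltimes\widehat L .
\]
The arrows of both groupoids are germs $[t,x]$ from $x$ to $t.x$, where $[t,x]=[t',x]$ if some $u\leq t,t'$ is defined at $x$. The groupoid $G$ is discrete, and we assume throughout that $H$ is Hausdorff. Since domains are down-sets, $G$ is, as an abstract groupoid, the restriction of $H$ to the invariant subset $L^\times$.

Each $g=[t,l]\in G$ determines a compact open bisection $U_g\coloneqq\{[t,\chi]\mid\chi\in U_l\}$ of $H$, with source $U_{s(g)}$ and range $U_{r(g)}$. We have $U_{gh}=U_gU_h$. For $\chi\in U_{r(g)}$, let $g|_\chi$ be the element of $U_g$ with range $\chi$. In particular, $g|_k\in G^k$ is defined for $0\neq k\leq r(g)$, and $(g|_k)|_\chi=g|_\chi$ for $\chi\in U_k$. Moreover,
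\begin{equation}\label{e:equiv}
([t,l]\,h)|_{t.\chi}=[t,\chi]\,h|_\chi\qquad\text{for }h\in G^l,\ \chi\in U_l .
\end{equation}

\begin{lemma}\label{l:germs}
For $\chi\in\widehat L$, the maps $g\mapsto g|_\chi$ induce a bijection $\varinjlim_{l\in\chi}G^l\to H^\chi$, where the limit is taken as $l$ decreases.
\end{lemma}

\begin{proof}
An arrow $[t,\psi]\in H^\chi$ equals $[t,k]|_\chi$ for any $k\in\psi\cap\dom(t)$. If $[t,\psi]=[t',\psi]$, then $\psi$ meets the domain of some $u\leq t,t'$. Hence $[t,k]=[t',k]$ for all sufficiently small $k\in\psi$.
\end{proof}

The next lemma is a version of \cite[Example~3.6]{Mil3}.

\begin{lemma}\label{l:lift}
Let $\Gamma$ be a finite subgroup of $H^\chi_\chi$, and write its elements as $\gamma=[t_\gamma,\chi]$ with $t_1$ idempotent. Then there are arbitrarily small $l\in\chi$ for which $\gamma\mapsto[t_\gamma,l]$ is a homomorphism $\Gamma\to G^l_l$.
\end{lemma}

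\begin{proof}
Choose $k\in\chi$ so small that $[t_\beta t_\gamma,k]$ and $[t_{\beta\gamma},k]$ are defined and equal for all $\beta,\gamma\in\Gamma$. Then $\gamma.j\coloneqq t_\gamma.j$ is an action of $\Gamma$ on the down-set
\[
I\coloneqq\{j\leq k\mid t_\gamma.j\leq k\text{ for all }\gamma\in\Gamma\}.
\]
Since $t_\gamma.\chi=\chi\ni k$, the set $I\cap\chi$ is invariant and contains all sufficiently small $j\in\chi$. Given such a $j$, choose $F\ni j$ as in Lemma~\ref{l:least}. The least element $l$ of $F\cap\chi$ lies below $j$ and is fixed by $\Gamma$, so it has the required property.
\end{proof}

\section{Discretisation}\label{s:disc}

\subsection{Background from KK-theory}

We use three facts about the Kasparov category $\KK^\cG$ of separable $\cG$-$\cs$-algebras. Crossed products are full.

\begin{enumerate}
\item[(K1)] The category $\KK^\cG$ is triangulated and has countable direct sums. The maximal tensor product $\otimes$ over $\cG^0$ is a monoidal structure on it, with unit $\one=C_0(\cG^0)$, and is triangulated in each variable. Pullback along a continuous groupoid homomorphism is a triangulated monoidal functor which preserves direct sums. See \cite{LG} and \cite[\S~1]{BP}.

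\item[(K2)] An equivariant local homeomorphism $\varphi\colon X\to Y$ of second countable locally compact Hausdorff $\cG$-spaces defines a class $\varphi_!\in\KK^\cG(C_0(X),C_0(Y))$. It is given by the Hilbert module with fibres $\ell^2(\varphi^{-1}(y))$, on which $C_0(X)$ acts by multiplication. This description shows that $\varphi\mapsto\varphi_!$ respects composition, pullback and fibre products over $\cG^0$. (This is the Atiyah transfer of \cite{PY}.)

\item[(K3)] An object is \emph{weakly contractible} if it restricts to $0$ in $\KK^P$ for every proper open subgroupoid $P\subseteq\cG$. Let $\mathfrak P$ be the localising subcategory generated by the proper algebras. There are no non-zero morphisms from objects of $\mathfrak P$ to weakly contractible objects. Every $A$ admits a morphism $\widetilde A\to A$ with $\widetilde A\in\mathfrak P$ and weakly contractible cone, and $A\mapsto\widetilde A$ is a triangulated functor. There is a natural identification
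\[
\Ktop_*(\cG;A)=\K_*(\cG\ltimes\widetilde A),
\]
under which the assembly map is induced by $\widetilde A\to A$ followed by the quotient map onto the reduced crossed product. See \cite[Theorems B and C]{BP}, which extend \cite{MN}, and see \cite[\S~2]{Mil3} for the use of full crossed products.
\end{enumerate}

By (K3), the functor $\Ktop_*(\cG;-)$ is homological, preserves countable direct sums and vanishes on weakly contractible objects. On proper algebras it equals $\K_*(\cG\ltimes-)$.

\subsection{The discretisation map}

The groupoid $G$ acts on $Z\coloneqq\coprod_{l\in L^\times}U_l$ by $[t,l].(l,\chi)=(t.l,t.\chi)$. The transformation groupoid $R\coloneqq G\ltimes Z$ comes with homomorphisms
\[
G\xleftarrow{\ \rho\ }R\xrightarrow{\ \sigma\ }H,\qquad \rho([t,l],\chi)=[t,l],\quad \sigma([t,l],\chi)=[t,\chi].
\]
The \emph{discretisation correspondence} of \cite{LM} is the $G$-$H$ bispace $\Omega\coloneqq Z\times_{H^0}H$.

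We recall what the constructions of \cite[Theorems A--C]{Mil1} give for $\Omega$. Let $\rho_*\colon\KK^R\to\KK^G$ be the forgetful functor. The induction functor $\Ind_\Omega\colon\KK^H\to\KK^G$ is the triangulated functor
\[
\Ind_\Omega B=\rho_*\sigma^*B=\bigoplus_{l\in L^\times}1_{U_l}B .
\]
There are maps $\alpha_B\colon\K_*(G\ltimes\Ind_\Omega B)\to\K_*(H\ltimes B)$, natural in $B\in\KK^H$, which are induced by the Hilbert $H\ltimes B$-modules
\begin{equation}\label{e:alpha}
\bigoplus_{l\in L^\times}1_{U_l}(H\ltimes B).
\end{equation}
Here $\Ind_\Omega B$ acts diagonally, and $g\in G$ maps the summand at $s(g)$ to the summand at $r(g)$ by left multiplication with $1_{U_g}$.

The functor $\Ind_\Omega$ preserves weak contractibility. Indeed, as $G$ is discrete, it suffices to test this on finite subgroups $\Gamma\subseteq G^l_l$, and $\Ind_\Omega$ followed by restriction to $\Gamma$ factors through restriction to the compact open subgroupoid $\bigcup_{g\in\Gamma}U_g$ of $H$. By (K3), each $f\in\KK^G(A,\Ind_\Omega B)$ thus has a unique lift $\tilde f\colon\widetilde A\to\Ind_\Omega\widetilde B$. The induced map of \cite[Theorem E and Example 5.11]{Mil3} is
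\[
\Ktop_*(\Omega;f)\coloneqq\alpha_{\widetilde B}\circ\K_*(G\ltimes\tilde f)\colon\Ktop_*(G;A)\to\Ktop_*(H;B).
\]

We shall produce $f$ from morphisms in $\KK^R$, because these can be tensored. Since each $U_l$ is compact, the inclusion of constant functions is a natural map $\eta_A\colon A\to A\otimes C_0(Z)=\rho_*\rho^*A$.

\begin{definition}
For $x\in\KK^R(\rho^*A,\sigma^*B)$, put $f_x\coloneqq\rho_*(x)\circ\eta_A$ and
\[
\theta(x)\coloneqq\Ktop_*(\Omega;f_x)\colon\Ktop_*(G;A)\to\Ktop_*(H;B).
\]
If $x$ is the identity of $\rho^*\one=C_0(Z)=\sigma^*\one$, then $\theta(x)$ is by definition the map $\Ktop_*(\Omega)$ of \cite{Mil3,LM}.
\end{definition}

Suppose that $x'\circ\rho^*a=\sigma^*b\circ x$ for morphisms $a$ in $\KK^G$ and $b$ in $\KK^H$. Uniqueness of lifts and naturality of $\eta$ and $\alpha$ give
\begin{equation}\label{e:natural}
\theta(x')\circ a_*=b_*\circ\theta(x).
\end{equation}
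All the constructions above commute with suspension, so $\theta(\Sigma x)$ is $\theta(x)$ shifted in degree.

\subsection{Statement of the theorem}

\begin{theorem}\label{t:main}
Let a countable inverse semigroup $S$ act on a countable locally finite weak semilattice $L$. Put $G=S\ltimes L^\times$ and $H=S\ltimes\widehat L$, and assume that $H$ is Hausdorff. Then
\[
\Ktop_*(\Omega)\colon\Ktop_*(G)\to\Ktop_*(H)
\]
is an isomorphism. If $G$ and $H$ satisfy the Baum--Connes conjecture, the assembly maps carry it to an isomorphism $\K_*(\csr(G))\isom\K_*(\csr(H))$. This isomorphism is $\K_*(\csr(\Omega))$ whenever the latter is defined, that is, whenever the $\cs$-correspondence $\cs(\Omega)$ descends to the reduced $\cs$-algebras.
\end{theorem}

A discrete groupoid is equivalent to a disjoint union of isotropy groups, one for each orbit. So the theorem has the following consequence.

\begin{corollary}
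If $G$ and $H$ as above satisfy the Baum--Connes conjecture, then
\[
\K_*(\csr(H))\cong\bigoplus_{[l]\in S\backslash L^\times}\K_*(\csr(G^l_l)).
\]
\end{corollary}

For $L=E$, the map $[t,e]\mapsto te$ identifies $G^e_e$ with $S_e$, and we obtain the formula in the introduction.

\begin{remark}
The proviso at the end of Theorem~\ref{t:main} appears in \cite{Mil3}. It is omitted in \cite[\S~4.2]{LM}, where $\cs(\Omega)$ is said to descend in all cases. However, descent can fail. Let $\Gamma$ be the free group on two generators, and let $S=\Gamma\sqcup\{e,0\}$ with $e^2=e=\gamma e=e\gamma$ for all $\gamma\in\Gamma$. Take $L=E=\{1,e,0\}$. Both $G$ and $H$ are the disjoint union of $\Gamma$ and a point. On $\cs(\Gamma)$, the correspondence $\cs(\Omega)$ is the homomorphism $\gamma\mapsto(\gamma,1)\in\cs(\Gamma)\oplus\mathbb C$. It does not descend, because the trivial representation does not factor through $\csr(\Gamma)$.
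\end{remark}

\section{Proof of discretisation}\label{s:proof}

\subsection{The space of finite subsets}

We begin with a remark on a proper groupoid $P$. The saturation of a compact open subset of $P^0$ is open, and it is closed by properness. So if $X_1,X_2,\dotsc$ are compact open sets covering $P^0$, then the sets $X_i'\coloneqq X_i\setminus\bigcup_{j<i}PX_j$ are compact open, and
\begin{equation}\label{e:partition}
P^0=\coprod_i PX_i'
\end{equation}
is a partition into invariant clopen sets.

\begin{definition}
For a groupoid $\cG$, let $\Fin(\cG)$ be the set of non-empty finite subsets of the fibres $\cG^x$, and let $p\colon\Fin(\cG)\to\cG^0$ be the projection. We topologise $\Fin(\cG)$ as the space of tuples of distinct arrows with a common range, modulo permutations.
\end{definition}

The space $\Fin(\cG)$ is second countable, locally compact and Hausdorff, and $p$ is a local homeomorphism. The action of $\cG$ on it by left multiplication is proper, because the action of $\cG$ on itself is. Since $\cG$ is Hausdorff, two continuous sections of $r$ over an open set agree on a clopen subset. Hence finitely many such sections $g_i$ give a continuous section $x\mapsto\{g_1(x),\dotsc,g_n(x)\}$ of $p$, even if some of their values coincide.

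Put $D_\cG\coloneqq C_0(\Fin(\cG))$ and choose an exact triangle
\begin{equation}\label{e:triangle}
D_\cG\xrightarrow{\ p_!\ }\one\xrightarrow{\ j\ }N_\cG\longrightarrow\Sigma D_\cG .
\end{equation}

\begin{lemma}\label{l:vanish}
We have $\varinjlim_n\Ktop_*(\cG;N_\cG^{\otimes n})=0$, where the connecting maps are induced by $j\otimes\id$.
\end{lemma}

\begin{proof}
Let $P\subseteq\cG$ be a proper open subgroupoid, and choose a partition \eqref{e:partition}. For $x\in PX_i'$, put
\[
\tau(x)\coloneqq\{g\in P^x\mid s(g)\in X_i'\}.
\]
The range map $P\cap s^{-1}(X_i')\to PX_i'$ is a proper surjective local homeomorphism, hence a finite covering. So $\tau$ is a continuous section of $p$ over $P^0$, and it is clearly $P$-equivariant. In $\KK^P$ we therefore have $j=j\circ p_!\circ\tau_!=0$.

Let $T$ be the endomorphism of $\bigoplus_nN_\cG^{\otimes n}$ given by the maps $j\otimes\id$. It vanishes on every such $P$, so the cone of $\id-T$ is weakly contractible. Thus $\id-T$ induces an automorphism of $\bigoplus_n\Ktop_*(\cG;N_\cG^{\otimes n})$. The direct limit is the cokernel of this automorphism.
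\end{proof}

\subsection{Reduction to proper groupoids}

Put $W\coloneqq\Fin(G)$ and $V\coloneqq\Fin(H)$, with fibres $W_l$ and $V_\chi$. For $w\in W_l$ and $\chi\in U_l$, let $w|_\chi\coloneqq\{g|_\chi\mid g\in w\}\in V_\chi$. The $R$-spaces $\rho^*W$ and $\sigma^*V$ have fibres $W_l$ and $V_\chi$ over $(l,\chi)\in Z$, so this formula defines a map
\[
\delta\colon\rho^*W\to\sigma^*V .
\]
It is a continuous map of \'etale spaces over $Z$, hence a local homeomorphism, and it is $R$-equivariant by \eqref{e:equiv}. Put $d\coloneqq\delta_!$. By (K2), the left square in the following diagram in $\KK^R$ commutes. The axioms of a triangulated category provide a morphism $\nu$ which completes it to a morphism of exact triangles.
\begin{equation}\label{e:morphism}
\begin{tikzcd}
\rho^*D_G \arrow[r,"p_!"] \arrow[d,"d"] & \one \arrow[r,"j"] \arrow[d,equal] & \rho^*N_G \arrow[r] \arrow[d,dashed,"\nu"] & \Sigma\rho^*D_G \arrow[d,"\Sigma d"]\\
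\sigma^*D_H \arrow[r,"p_!"] & \one \arrow[r,"j"] & \sigma^*N_H \arrow[r] & \Sigma\sigma^*D_H
\end{tikzcd}
\end{equation}
For $m,n\geq0$, put
\[
A^{m,n}_*\coloneqq\Ktop_*(G;D_G^{\otimes m}\otimes N_G^{\otimes n}),\qquad
B^{m,n}_*\coloneqq\Ktop_*(H;D_H^{\otimes m}\otimes N_H^{\otimes n}),
\]
and let $\theta_{m,n}\coloneqq\theta(d^{\otimes m}\otimes\nu^{\otimes n})\colon A_*^{m,n}\to B_*^{m,n}$. Then $\theta_{0,0}=\Ktop_*(\Omega)$.

\begin{proposition}\label{p:reduction}
If $\theta_{m,0}$ is an isomorphism for every $m\geq1$, then so is $\theta_{0,0}$.
\end{proposition}

\begin{proof}
Tensor \eqref{e:morphism} with $d^{\otimes m}$ on the left and with $\nu^{\otimes n}$ on the right. By (K1) and \eqref{e:natural}, we obtain a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=1.8em]
\cdots \arrow[r] & A^{m+1,n}_* \arrow[r] \arrow[d,"{\theta_{m+1,n}}"] & A^{m,n}_* \arrow[r,"j"] \arrow[d,"{\theta_{m,n}}"] & A^{m,n+1}_* \arrow[r] \arrow[d,"{\theta_{m,n+1}}"] & A^{m+1,n}_{*-1} \arrow[r] \arrow[d,"{\theta_{m+1,n}}"] & \cdots\\
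\cdots \arrow[r] & B^{m+1,n}_* \arrow[r] & B^{m,n}_* \arrow[r,"j"] & B^{m,n+1}_* \arrow[r] & B^{m+1,n}_{*-1} \arrow[r] & \cdots
\end{tikzcd}
\]
By the five lemma and induction on $n$, the map $\theta_{m,n}$ is an isomorphism whenever $m\geq1$.

Now take $m=0$ and drop it from the notation. Every third vertical map is an isomorphism, so the diagram yields an exact Mayer--Vietoris sequence
\[
\cdots\to A^n_*\xrightarrow{(\theta_n,\,j)}B^n_*\oplus A^{n+1}_*\xrightarrow{j-\theta_{n+1}}B^{n+1}_*\to A^n_{*-1}\to\cdots .
\]
Exactness at the direct sum shows that $j\colon\operatorname{coker}\theta_n\to\operatorname{coker}\theta_{n+1}$ is injective. As $\varinjlim B^n_*=0$ by Lemma~\ref{l:vanish}, every $\theta_n$ is surjective. The connecting maps in the sequence are then zero, so $j\colon\ker\theta_n\to\ker\theta_{n+1}$ is injective. As $\varinjlim A^n_*=0$, every $\theta_n$ is injective.
\end{proof}

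\subsection{Isomorphism for proper groupoids}

Fix $m\geq1$. Let $W^m$ and $V^m$ be the fibre powers of $W$ and $V$ over the unit spaces, and consider the proper groupoids
\[
Q\coloneqq G\ltimes W^m,\qquad P\coloneqq H\ltimes V^m .
\]
By (K3), $\theta_{m,0}$ is a map $\K_*(\cs(Q))\to\K_*(\cs(P))$. We first make it explicit.

As a set, $W^m$ is the invariant subset of $V^m$ lying over $L^\times$, and $Q$ is the restriction of $P$ to this subset. For $w\in W^m_l$, put
\[
U_w\coloneqq\{w|_\chi\mid\chi\in U_l\}\subseteq V^m .
\]
This compact open set projects homeomorphically onto $U_l$. If $s(g)=l$, the bisection $U_g$ carries $U_w$ onto $U_{gw}$, by \eqref{e:equiv}. In particular, the finite stabiliser $\Gamma_w\subseteq G^l_l$ of $w$ acts on $U_w$, and we have a $*$-homomorphism
\[
\pi_w\colon\Gamma_w\ltimes C(U_w)\to H\ltimes C_0(V^m)=\cs(P),\qquad fg\mapsto f1_{U_g}.
\]
Let $\iota_w$ be the restriction of $\pi_w$ to $\cs(\Gamma_w)$.

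\begin{lemma}\label{l:formula}
For every $w\in W^m$, the composition of $\K_*(\cs(\Gamma_w))\to\K_*(\cs(Q))$ with $\theta_{m,0}$ is $\K_*(\iota_w)$.
\end{lemma}

\begin{proof}
The space $\rho^*W^m$ consists of one copy of $U_l$ for each $l$ and each $w\in W^m_l$. The $m$-th power of $\delta$ maps this copy homeomorphically onto $U_w$. So for $x=d^{\otimes m}$, the class $f_x$ is given by the Hilbert $\Ind_\Omega C_0(V^m)$-module $\bigoplus_wC(U_w)$, on which $C_0(W^m)$ acts diagonally. Composing with \eqref{e:alpha}, we find that $\theta_{m,0}$ is induced by $\bigoplus_w1_{U_w}\cs(P)$, where $(g,w)\in Q$ maps the summand at $w$ to the summand at $gw$ by left multiplication with $1_{U_g}$. The subalgebra $\cs(\Gamma_w)$ acts through $\iota_w$ on the summand at $w$, and by zero on the others.
\end{proof}

\begin{proposition}\label{p:injective}
The map $\theta_{m,0}$ is injective.
\end{proposition}

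\begin{proof}
For $w,w'\in W^m$, write $w'\leq w$ if $w'\in U_w$. This means that $w'=w|_k$ for some $k$, so it is a partial order and implies $U_{w'}\subseteq U_w$. By properness, the orbit $[w]=Qw=Pw$ is closed and discrete in $V^m$. We claim that
\begin{equation}\label{e:once}
[w]\cap U_w=\{w\}.
\end{equation}
Indeed, suppose that $gw\leq w$. Then $U_g$ maps $U_w$ injectively onto $U_{gw}\subseteq U_w$, so it permutes the finite set $[w]\cap U_w$. Hence $w\in U_{gw}$, and so $gw=w$.

Write $[w']\leq[w]$ if $[w']$ meets $U_w$, or equivalently if $PU_{w'}\subseteq PU_w$. This is a partial order on orbits. For if $[w]\leq[w']\leq[w]$, then there are $w_2\leq w_1\leq w$ with $w_1\in[w']$ and $w_2\in[w]$, and \eqref{e:once} forces $w_2=w_1=w$.

Consider the restriction map $\cs(P)\to\cs(P|_{[w]})$. Its composition with $\iota_{w'}$ is zero unless $[w]\leq[w']$. By \eqref{e:once}, its composition with $\iota_w$ is the inclusion of $\cs(\Gamma_w)$ as a full corner. Now let $(a_w)$ be a non-zero element of
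\[
\K_*(\cs(Q))=\bigoplus_{[w]}\K_*(\cs(\Gamma_w)),
\]
and choose $[w]$ maximal with $a_w\neq0$. By Lemma~\ref{l:formula}, the restriction of $\theta_{m,0}((a_w))$ to this orbit is $a_w\neq 0$.
\end{proof}

For surjectivity we need generators in the case of a finite group. Note that $G^l_l$ acts on the down-set $\{k\mid k\leq l\}$ and on $U_l$.

\begin{lemma}\label{l:finite}
Let $\Gamma\subseteq G^l_l$ be a finite subgroup. Then $\K_*(\Gamma\ltimes C(U_l))$ is generated by the $\K_0$-classes $[q1_{U_k}]$, where $0\neq k\leq l$ and $q$ is a projection in the group algebra of the stabiliser $\Gamma_k$.
\end{lemma}

\begin{proof}
Let $F\subseteq\{k\mid k\leq l\}$ be finite, $\Gamma$-invariant and $\down$-closed, with $l\in F$. By Lemma~\ref{l:least}, the non-empty clopen sets
\[
Y_k\coloneqq\{\chi\in U_l\mid\min(F\cap\chi)=k\},\qquad 0\neq k\in F,
\]
partition $U_l$. They are permuted by $\Gamma$, and $U_k=\coprod_{j\leq k}Y_j$. Their indicator functions span a subalgebra $C_F\subseteq C(U_l)$. The algebras $C_F$ form a directed family, and their union is dense because the sets $U_k$ with $k\leq l$ separate the points of $U_l$. It therefore suffices to treat $\Gamma\ltimes C_F$.

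This algebra is finite dimensional, and its K-theory is generated by the classes $[q1_{Y_k}]$ with $q\in\cs(\Gamma_k)$. The projection $q1_{U_k}-q1_{Y_k}$ lies in the ideal generated by the $1_{Y_j}$ with $j<k$. Its class is thus a combination of classes $[q'1_{Y_j}]$ with $j<k$. By induction over the finite poset $F$, the classes $[q1_{U_k}]$ generate as well.
\end{proof}

\begin{proposition}\label{p:surjective}
The map $\theta_{m,0}$ is surjective.
\end{proposition}

\begin{proof}
Let $w\in W^m_l$, and apply Lemma~\ref{l:finite} to $\Gamma_w$ acting on $U_w\cong U_l$. The map $g\mapsto g|_k$ is a homomorphism from the stabiliser of $k$ in $\Gamma_w$ to $\Gamma_{w|_k}$. If it sends $q$ to $q'$, then $\pi_w(q1_{U_k})=\iota_{w|_k}(q')$. By Lemma~\ref{l:formula}, the image of $\theta_{m,0}$ therefore contains the image of $\K_*(\pi_w)$. It remains to show that these images generate $\K_*(\cs(P))$.

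Let $v\in V^m_\chi$, and let $\Gamma\subseteq H^\chi_\chi$ be its finite stabiliser. By Lemma~\ref{l:germs} we have $V^m_\chi=\varinjlim_{l\in\chi}W^m_l$, and we may take this limit over the elements $l$ provided by Lemma~\ref{l:lift}. By \eqref{e:equiv}, it is then a limit of $\Gamma$-sets. As $\Gamma$ is finite, the fixed point $v$ comes from a fixed point $w\in W^m_l$. So $v\in U_w$, and we have a homomorphism $\Gamma\to\Gamma_w$ which induces an open continuous homomorphism of compact groupoids
\[
\varphi\colon\Gamma\ltimes U_w\to P|_{U_w}.
\]
It is the identity on units and is bijective on the isotropy groups at $v$.

We now argue as in the slice theorem \cite[Proposition~3.2]{BP}. The arrows of $P|_{U_w}$ which do not have exactly one preimage under $\varphi$ form a compact set. The image of this set under $(r,s)$ misses $(v,v)$. Hence $v$ has a $\Gamma$-invariant compact open neighbourhood $X\subseteq U_w$ for which $\varphi$ restricts to an isomorphism $\Gamma\ltimes X\cong P|_X$.

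Cover $V^m$ by a sequence of such sets $X_i\subseteq U_{w_i}$, with groups $\Gamma_i$, and form the partition \eqref{e:partition}. Each $X_i'$ is $\Gamma_i$-invariant, and $\Gamma_i\ltimes C(X_i')=\cs(P|_{X_i'})$ is a full corner in $\cs(P|_{PX_i'})$. Therefore
\[
\K_*(\cs(P))=\bigoplus_i\K_*(\Gamma_i\ltimes C(X_i')).
\]
The inclusion of $\Gamma_i\ltimes C(X_i')$ into $\cs(P)$ factors through $\pi_{w_i}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:injective} and~\ref{p:surjective}, $\theta_{m,0}$ is an isomorphism for all $m\geq1$. By Proposition~\ref{p:reduction}, so is $\theta_{0,0}=\Ktop_*(\Omega)$. This gives the isomorphism $\K_*(\csr(G))\cong\K_*(\csr(H))$ when both assembly maps are bijective.

Finally, $\cs(\Omega)$ is the module \eqref{e:alpha} for $B=\one$ with its action of $\cs(G)$, so $\K_*(\cs(\Omega))=\alpha_\one\circ\K_*(G\ltimes\eta_\one)$. By naturality of $\alpha$, the assembly maps into the K-theory of the full $\cs$-algebras intertwine $\Ktop_*(\Omega)$ with $\K_*(\cs(\Omega))$. If $\cs(\Omega)$ descends, the reduced assembly maps therefore intertwine $\Ktop_*(\Omega)$ with $\K_*(\csr(\Omega))$.
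\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon} C.~B\"onicke, \emph{A going-down principle for ample groupoids and the Baum--Connes conjecture}, Adv. Math. \textbf{372} (2020); arXiv:1806.00391.

\bibitem{BP} C.~B\"onicke and V.~Proietti, \emph{Categorical approach to the Baum--Connes conjecture for \'etale groupoids}, J. Inst. Math. Jussieu \textbf{23} (2024); arXiv:2202.08067.

\bibitem{CL} G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic K-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem{CEL1} J.~Cuntz, S.~Echterhoff and X.~Li, \emph{On the K-theory of the C*-algebra generated by the left regular representation of an Ore semigroup}, J. Eur. Math. Soc. \textbf{17} (2015); arXiv:1201.4680.

\bibitem{CEL2} J.~Cuntz, S.~Echterhoff and X.~Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013).

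\bibitem{LG} P.-Y.~Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"ides.~I}, K-Theory \textbf{16} (1999).

\bibitem{Li} X.~Li, \emph{K-theory for semigroup C*-algebras and partial crossed products}, Comm. Math. Phys. \textbf{390} (2022); arXiv:2003.03858.

\bibitem{LM} X.~Li and A.~Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761 (June 2026).

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{Mey} R.~Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated categories.~II}, Tbil. Math. J. \textbf{1} (2008).

\bibitem{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006); arXiv:math/0312292.

\bibitem{Mil1} A.~Miller, \emph{Functors between Kasparov categories from \'etale groupoid correspondences}, arXiv:2303.02089.

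\bibitem{Mil2} A.~Miller, \emph{Ample groupoid homology and \'etale correspondences}, J. Noncommut. Geom.

\bibitem{Mil3} A.~Miller, \emph{Isomorphisms in K-theory from isomorphisms in groupoid homology theories}, arXiv:2401.17240.

\bibitem{Nor} M.~D.~Norling, \emph{The K-theory of some reduced inverse semigroup C*-algebras}, Math. Scand. \textbf{117} (2015); arXiv:1207.6923.

\bibitem{PY} V.~Proietti and M.~Yamashita, \emph{Chern character for torsion-free ample groupoids}, arXiv:2509.07663.

\end{thebibliography}

\end{document}
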